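\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Huff}{\mathtt{Huff}}
\newcommand{\Top}{\mathtt{top}}
\newcommand{\Ht}{\mathtt{ht}}

\begin{document}
\title{On the exact complexity of optimally partitioning a text}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to cut a text of length $n$ into blocks so that compressing the blocks separately gives the shortest output. Ferragina, Nitto and Venturini gave a fast $(1+\eps)$-approximation for entropy-based costs and asked whether the exact optimum can be found in subquadratic time. We find it in $O(n^{2-\delta})$ expected time for every fixed alphabet and every fixed order of the entropy. Under the Orthogonal Vectors Hypothesis, $\delta$ must tend to zero as the alphabet grows, already at order zero. The difficulty lies in the last bit of each block: a loss of one bit per block is achievable in near-linear time. For growing alphabets we prove, with no hypothesis, that the problem at precision $1/n$ is subquadratically equivalent to Maximum Inner Product. For the true size of Huffman codes, the time is almost linear on alphabets of size $o(\log n)$ and, under the same hypothesis, almost quadratic on alphabets of size $\omega(\log n)$.
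\end{abstract}

\section{Introduction}\label{sec:intro}

A compressor that fits one statistical model to its whole input wastes space when the statistics change along the text. Starting a new block allows a new model, at the price of describing it. The search for the best cuts arose in table compression \cite{BCCFM,BFG}. It is also the central step of compression boosting \cite{FGMS}, where the string to be cut is a Burrows--Wheeler transform.

Dynamic programming finds the best partition by examining all $\Theta(n^2)$ substrings. Ferragina, Nitto and Venturini \cite{FNV} measured each block by its empirical entropy plus a model cost, and obtained a $(1+\eps)$-approximation in $O(n\log_{1+\eps}n)$ time. They closed their paper by asking for an exact algorithm that beats quadratic time.

Later work removed the logarithmic factor from the approximation for Elias--Fano indexes \cite{OV}. Pibiri and Venturini \cite{PV} obtained an exact linear-time algorithm when each block chooses between two encoders that charge every item separately. Statisticians know the problem as penalized change-point detection \cite{Jackson}. Their pruning rules \cite{Tatti,MHRF} work well on many inputs, but carry no subquadratic worst-case guarantee.

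Lower bounds are known for some neighbouring problems. Assigning documents to two Huffman codes, with no contiguity constraint, is NP-hard \cite{Mitz}. Data structures for range entropy queries obey conditional space--time trade-offs \cite{EKS}. Closest to our work, K\"unnemann, Paturi and Schneider \cite{KPS} showed that the same dynamic program with \emph{arbitrary} low-rank costs is equivalent to an inner product problem. In our setting the costs cannot be chosen freely, since they are the entropies of the substrings of a single text. We know of no published $O(n^{2-\delta})$-time exact algorithm for these costs, and of no superlinear lower bound.

\smallskip
The problem is the following. We are given a text $T[1,n]$ over $\sigma$ symbols, an order $k\ge0$ and a header size $\beta$. A block $w$ costs $\lceil |w|H_k(w)\rceil+\beta$ bits, and we want a partition of $T$ of minimum total cost. We obtain five results.

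\begin{enumerate}
\item For fixed $\sigma$ and $k$, an optimal partition can be computed in expected time $\Ot(n^{2-1/(2\sigma^{k+1}+1)})$, with no arithmetic on real numbers (Theorem~\ref{th:exact}).
\item For fixed $\sigma$ and $k$ and polylogarithmic $\beta$, time $\Ot(n)$ suffices to come within one bit per block of the optimum (Theorem~\ref{th:bit}). By comparison, a $(1+\eps)$-approximation may lose $\Omega(\eps n)$ bits.
\item Under the Orthogonal Vectors Hypothesis (OVH), for every $\delta>0$ there is a \emph{fixed} alphabet on which time $O(n^{2-\delta})$ is impossible, even for $k=0$. As a consequence, the factor $1/\eps$ in the running time of \cite{FNV} cannot be improved polynomially for these costs (Theorem~\ref{th:hard}).
\item Without the rounding, the optimum can be reached within $1/n$ bits in time $n^{2-\Omega(1)}\sigma^{O(k+1)}$ if and only if Maximum Inner Product has a truly subquadratic algorithm (Theorem~\ref{th:equiv}).
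\item If the entropy is replaced by the true length of the Huffman encoding, the optimum can be computed in $2^{O(\sigma)}n\log^2n$ time. Under OVH it needs $n^{2-o(1)}$ time when $\sigma=\omega(\log n)$ (Theorem~\ref{th:huff}).
\end{enumerate}

Thus, under OVH, the entropy problem is truly subquadratic exactly when the alphabet is bounded. We do not use the Strong Exponential Time Hypothesis, whose refutation was announced in October 2026. OVH remains open (see \cite{Chukhin} for an account), and results 1, 2 and 4 hold whatever its fate.

The exact algorithm combines the comparison-based inference of Kane, Lovett, Moran and Zhang \cite{KLMZ,KLM} with Baker's theory of linear forms in logarithms. The lower bound rests on a text of length $N^{1+\eps}$ in which $N^2$ partitions beat all others and tie almost perfectly, so that $N^2$ prescribed inner products decide among them. To keep the alphabet fixed we apply this construction to the vectors of Saha, Xu and Ye \cite{SXY}.

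Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:tools} develops two algorithmic tools. Section~\ref{sec:hk} applies them to $k$-th order compressors. Section~\ref{sec:h0} contains the lower bound for zero-th order compressors, and Section~\ref{sec:huff} deals with Huffman coding. Three proofs are given in the appendices.

\section{Notation}\label{sec:notation}

We write $\log$ for the binary logarithm and $\|\cdot\|$ for the Euclidean norm, and we assume $\sigma\le n$. A \emph{context} is a string of length $k$, and a \emph{gram} is a string of length $k+1$. There are $D=\sigma^{k+1}$ grams. The \emph{count vector} $z\in\Z^D$ of a string $w$ lists the number $z_v$ of occurrences in $w$ of each gram $v$. For a context $u$ let $z_u=\sum_c z_{uc}$. Then
\begin{equation}\label{eq:E}
E(w):=|w|H_k(w)=\sum_u z_u\log z_u-\sum_v z_v\log z_v .
\end{equation}
A \emph{model} $q$ gives each context $u$ a distribution $q_u$ on symbols, and encodes $w$ in $L_q(w)=\sum_{u,c}z_{uc}\log(1/q_u(c))$ bits. The \emph{empirical} model of $w$ is $p_u(c)=z_{uc}/z_u$. In terms of relative entropy,
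\begin{equation}\label{eq:gibbs}
L_q(w)-E(w)=\sum_u z_u\,\KL(p_u\|q_u)\ \ge\ 0 .
\end{equation}

The header size $\beta$ is an integer in $[1,n^2]$. We call $\beta=\sigma\lceil\log\sigma\rceil$ and $\beta=\sigma\lceil\log n\rceil$ the \emph{standard headers} for $k=0$. They pay for a table of codeword lengths and for a table of counts, respectively. The \emph{bit cost} of a block $w$ is $\lceil E(w)\rceil+\beta$, and its \emph{real cost} is $E(w)+\beta$. The cost of a partition is the sum over its blocks. Unless stated otherwise, ``optimal'' refers to the bit cost.

We use a RAM with $O(\log n)$-bit words. The notation $\Ot$ hides polylogarithmic factors, whose exponents may depend on the parameters declared fixed.

Given two lists of $N$ vectors in $\{0,1\}^d$, \emph{Max-IP} asks for the largest inner product between a vector of the first list and one of the second. \emph{OV} asks whether one of these inner products is zero. OVH states that for every $\delta>0$ there is $c$ such that OV in dimension $c\log N$ has no $O(N^{2-\delta})$-time algorithm. In this hypothesis, in our lower bounds and in Theorem~\ref{th:equiv}, algorithms may be randomized with bounded error.

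\section{The problem and our solution}\label{sec:tools}

As in \cite{FNV}, a partition is a path from $0$ to $n$ in the graph whose edge $(i,j)$, for $i<j$, stands for the block $T[i+1,j]$. Let $F(j)$ be the distance from $0$ to $j$. Call an edge \emph{short} if $j-i\le k$; its cost is $\beta$. Let $S(t)\in\Z^D$ count the grams of $T$ that start at positions $1,\dots,t$. Every edge that is not short has count vector
\[ z(i,j)=S(j-k)-S(i). \]
We relax these edges in large groups, within which the counts vary little.

\subsection{Covering the graph with boxes}

A \emph{box} is a product $I\times J$ of intervals with $\max I<\min J-k$ such that, for $z^0=z(\max I,\min J)$,
\[ z^0\le z(i,j)\le 2z^0\quad\text{entrywise, for all }(i,j)\in I\times J. \]
The block with endpoints $\max I$ and $\min J$ is the \emph{core} of the box. It is a substring of every block of the box.

\begin{lemma}\label{lem:box}
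The edges that are not short can be partitioned into boxes with $\sum(|I|+|J|)=O(nD\log^2n)$, within the same time bound.
\end{lemma}
\begin{proof}
Put $j'=j-k$ and halve the interval $[0,n-k]$ recursively. Each pair $i<j'$ is separated at exactly one split of an interval $[a,b]$ into $[a,m]$ and $[m+1,b]$. There we have $z(i,j)=(S(m)-S(i))+(S(j')-S(m))$. Every entry of the first term is nonnegative and monotone in $i$. Cut $[a,m]$ wherever the bit length of one of these entries changes, and cut $[m+1,b]$ likewise using the second term. Each side gets $O(D\log n)$ intervals, and each pair of a left and a right interval gives a box. This split contributes $O((b-a)D\log n)$ to the sum.
\end{proof}

To \emph{solve} a box is to find, for every $j\in J$, an $i\in I$ minimizing $F(i)$ plus the cost of $(i,j)$. All our algorithms scan $i=0,\dots,n$. At step $i$ they relax the short edges leaving $i$ and solve the boxes with $\max I=i$. All edges entering $0,\dots,i$ have been relaxed by then, so the values of $F$ that are needed are final.

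\begin{fact}\label{fact:linear}
If the costs in a box are $\ip{\theta,z(i,j)}+\beta$ for one vector $\theta$, the box can be solved with $O(D(|I|+|J|))$ operations. The same holds for $\lceil\ip{\theta,z(i,j)}\rceil+\beta$ when $F$ is integral.
\end{fact}

Indeed, the index minimizing $F(i)-\ip{\theta,S(i)}$ is best for every $j$.

\subsection{A pruning strategy}

Next we handle costs that are polynomials of high degree. The rule used to discard candidates, and the pigeonhole argument behind it, come from work on decision trees \cite{KLMZ,KLM}. Those trees are in general too large to build. Our queries have only $D$ degrees of freedom, so they visit few nodes, and we build only those. The division into small groups goes back to Yao \cite{Yao}.

\begin{lemma}\label{lem:poly}
Fix $D$. Suppose we are given at most $N$ integer polynomials in $D$ variables and at most $N$ points of $\Z^D$, with all degrees and bit lengths at most $\Delta$. A Las Vegas algorithm finds, for every point, a polynomial of minimum value there, in expected total time $N^{2-1/(2D+1)}(\Delta\log N)^{O(1)}$.
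\end{lemma}
\begin{proof}
Identify a polynomial with its coefficient vector in $[-W,W]^d$, where $W=2^\Delta$ and $d\le(\Delta+1)^D$. Choose $s=\Delta^{O(1)}$ with $2^s>(4sW+1)^d$. Split the polynomials into groups of at most $g=\lceil N^{1/(2D+1)}\rceil$, and process each group against all the points. Each point orders the group by value, with ties broken by index.

We build a tree. A node holds a set $A$ of candidates and a set of points, and the root holds the whole group and all points. If $|A|\le2s$, we use exhaustive search. Otherwise we draw a uniform sample of $2s$ candidates, and each point of the node sorts the sample. For every order $f_1,\dots,f_{2s}$ that occurs we create one child, which receives the points that produced it. The child keeps $f_1$, and discards every other $f\in A$ with
\[ f-f_1\in\operatorname{cone}(f_2-f_1,\ f_3-f_2,\ \dots,\ f_{2s}-f_{2s-1}). \]
Such an $f$ is at least $f_1$ at every point of the child, so minima are preserved. Each test is a linear program of size $\Delta^{O(1)}$, solved once for the whole child.

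Fix a point, and take any $2s+1$ candidates $h_0,\dots,h_{2s}$ in its order. Call $p\ge1$ \emph{redundant} if $h_p-h_0$ lies in the cone of the consecutive differences of $h_0,\dots,h_{p-1}$. We claim that fewer than $s$ indices $p\ge1$ are not redundant. Otherwise let $p_1<\dots<p_s$ be such indices, let $p_0=0$, and put $\delta_t=h_{p_t}-h_{p_{t-1}}$. By the choice of $s$, two subsets of the $\delta_t$ have the same sum. Hence $\delta_m=\sum_{t<m}\gamma_t\delta_t$ for some $m$ and some $\gamma_t\in\{-1,0,1\}$. It follows that
\[ h_{p_m}-h_0=\sum_{t<m}(1+\gamma_t)\delta_t, \]
so $p_m$ is redundant, a contradiction.

Now add to the sample a uniform candidate $f$ from the rest of $A$. The rank of $f$ among these $2s+1$ is uniform, and $f$ is discarded if its rank is redundant. So $f$ survives with probability at most $s/(2s+1)$. Of the sample only $f_1$ survives. The child reached by our point therefore has at most $1+(|A|-2s)/2\le|A|/2$ candidates in expectation. Thus the path of the point has expected length $O(\log N)$.

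Points that order the group in the same way follow the same path. The order is determined by the signs of at most $g^2$ polynomials of degree at most $\Delta$ in $D$ variables. These take $O((g^2\Delta)^D)$ sign vectors, zeros included \cite{Warren,PR}. So the tree has $O((g^2\Delta)^D\log N)$ nodes in expectation, each needing at most $g$ linear programs. One group takes $(N+g^{2D+1})(\Delta\log N)^{O(1)}$ time, and there are $O(N/g)$ groups.
\end{proof}

\section{On $k$-th order compressors}\label{sec:hk}

In this section $\sigma$ and $k$ are fixed.

\subsection{The exact optimum}

We will replace $E$ on each box by a polynomial. To recover $\lceil E\rceil$ from it, we need to know that an entropy cannot be extremely close to an integer without being one. This follows from a special case of the theorem of Baker and W\"ustholz \cite{BW}.

\begin{fact}
For every $t$ there is a computable $C_t$ with the following property. Let $Q\ge3$, and let $a_1,\dots,a_t\in[1,Q]$ and $b_1,\dots,b_t\in[-Q,Q]$ be integers. Then $\sum_i b_i\ln a_i$ is either zero or at least $\exp(-C_t(\ln Q)^{t+1})$ in absolute value.
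\end{fact}

By \eqref{eq:E}, if $m$ is an integer adjacent to $E(w)$, then $(E(w)-m)\ln2$ is such a form with $t=2D+1$ and $Q=n^{O(1)}$. Hence there is $b=O(\log^{2D+2}n)$ such that $E(w)$ is an integer or is at distance at least $2^{-b}$ from all integers. Therefore
\begin{equation}\label{eq:round}
|P-E(w)|\le2^{-b-2}\quad\Longrightarrow\quad\lceil E(w)\rceil=\lceil P-2^{-b-1}\rceil .
\end{equation}

Consider a box and one term $\xi\log\xi$ of \eqref{eq:E}. Here $\xi$ is a sum of entries of $z$; let $M$ be its value on the core. If $M=0$, the term vanishes on the box. Otherwise $M\le\xi\le2M$ and
\begin{equation}\label{eq:series}
\xi\log\xi=\xi\log(2M)-\frac{\xi}{\ln2}\sum_{t=1}^{\Delta}\frac1t\Big(1-\frac{\xi}{2M}\Big)^t+O(n2^{-\Delta}).
\end{equation}
Take $\Delta=O(b+\log n)$, and round $\log(2M)$ and $1/\ln2$ to $O(b+\log n)$ bits. Summing over the terms gives a polynomial $P(z)$ that is within $2^{-b-2}$ of $E$ on the box. Its degree, the bit length of its rational coefficients and the time to compute it are all polylogarithmic.

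Since $F$ is integral, \eqref{eq:round} shows that an $i$ minimizing $F(i)+P(z(i,j))$ also minimizes $F(i)$ plus the bit cost of $(i,j)$. It also gives that minimum exactly. After clearing denominators, we apply Lemma~\ref{lem:poly} to the polynomials $y\mapsto F(i)+P(y-S(i))$, $i\in I$, and the points $S(j-k)$, $j\in J$. This solves the box in expected time $\Ot((|I|+|J|)\,n^{1-1/(2D+1)})$. Lemma~\ref{lem:box} now yields our first result.

\begin{theorem}\label{th:exact}
For all fixed $\sigma$ and $k$, a Las Vegas algorithm computes an optimal partition of $T[1,n]$ in expected time $\Ot\big(n^{2-1/(2\sigma^{k+1}+1)}\big)$.
\end{theorem}

The proof also covers model costs that depend on the block, as in \cite{FNV}. Let the cost be $\lceil\lambda E(w)+a|w|+a'\log|w|\rceil+\beta$, where $\lambda,a,a'$ are rational constants and all four parameters may depend on the number of distinct symbols of $w$. That number is constant on a box, and $|w|=k+\sum_vz_v$ varies there by a factor of at most $2$. So $\log|w|$ is expanded by the same series, and it adds one logarithm to the linear form.

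\subsection{One bit per block}

A block of an optimal partition cannot be split with profit. We show that this forces its empirical model to be close to that of the core, so that a few models serve a whole box.

Let $w$ be a block of an optimal partition, for either cost, and suppose that it lies in a box with core $w_0$. Write $w=w_1w_0w_2$, and let $p$ and $p^0$ be the empirical models of $w$ and $w_0$. Optimality gives
\[ E(w)\le E(w_0)+E(w_1)+E(w_2)+2\beta+3. \]
Dropping the grams that straddle the two cuts gives
\[ E(w)=L_p(w)\ge L_p(w_0)+E(w_1)+E(w_2). \]
By \eqref{eq:gibbs}, $\sum_uz^0_u\KL(p^0_u\|p_u)\le2\beta+3$. Since $\KL(p^0_u\|p_u)\ge\sum_c(\sqrt{p^0_u(c)}-\sqrt{p_u(c)})^2$, every gram $uc$ of the core satisfies
\begin{equation}\label{eq:hell}
\Big|\sqrt{z^0_u\,p_u(c)}-\sqrt{z^0_{uc}}\Big|\le\sqrt{2\beta+3}.
\end{equation}
No other gram occurs in the blocks of the box.

We quantize on the square-root scale, as is usual in two-part coding \cite{Riss}. Let $0<\eps\le1$ and $\eta=1/\lceil\sqrt{18D/\eps}\rceil$. For each gram $v$ of the core choose a positive multiple $a_v$ of $\eta$ within $\sqrt{2\beta+3}+\eta$ of $\sqrt{z^0_v}$. Each choice defines a model $q_u(c)=a_{uc}^2/\sum_{c'}a_{uc'}^2$, and there are $O((\beta/\eps)^{D/2})$ choices.

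By \eqref{eq:hell}, one choice rounds every $\sqrt{z^0_up_u(c)}$ up to a multiple of $\eta$. For this choice fix $u$, and put $s_c=\sqrt{p_u(c)}$ and $t_c=a_{uc}/\sqrt{z^0_u}\ge s_c$. Using $\ln x\le x-1$ twice,
\begin{align*}
(\ln2)\,\KL(p_u\|q_u)&=\sum_c2s_c^2\ln\frac{s_c}{t_c}+\ln\sum_ct_c^2
\le\sum_c\Big(2s_c^2\,\frac{s_c-t_c}{t_c}+t_c^2-s_c^2\Big)\\
&=\sum_c(t_c-s_c)^2\,\frac{t_c+2s_c}{t_c}\le\frac{3\sigma\eta^2}{z^0_u}.
\end{align*}
As $z_u\le2z^0_u$, we get $L_q(w)\le E(w)+9D\eta^2\le E(w)+\eps/2$.

Round each $\log(1/q_u(c))$ upwards with error at most $\eps/(2n)$. Replace $E$, on each box, by the minimum of the resulting linear functions. No edge becomes cheaper, and on each block of the optimal partition $E$ grows by at most $\eps$. A shortest path for the new costs is found by applying Fact~\ref{fact:linear} once per model. We have proved the following.

\begin{theorem}\label{th:bit}
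Fix $\sigma$ and $k$, and let $m$ be the number of blocks of any optimal partition. A partition within $m$ bits of the optimum can be computed deterministically in $\Ot(n\beta^{D/2})$ time. For the real cost and $n^{-O(1)}\le\eps\le1$, a loss of at most $\eps m$ is achieved in $\Ot(n(\beta/\eps)^{D/2})$ time.
\end{theorem}

\section{On zero-th order compressors}\label{sec:h0}

We now show that the exponent of Theorem~\ref{th:exact} has to approach $2$, even for $k=0$. The main step is an unconditional reduction.

\begin{lemma}\label{lem:red}
There is an absolute constant $C$ for which the following holds. Let $N\ge2$, and let $a_i,b_j\in\Z^d$, for $0\le i,j<N$, have entries in $[-B,B]$. Let $r$ be the least integer with $B^{2r-30}\ge N$. Suppose that $B$ and $\sigma$ are powers of two with $\max(C,2d+8r)\le\sigma\le B$, and that $\sigma\log\sigma\le\beta\le B$. In $\Ot(n\sigma)$ time one can build a text of length $n\le4NB^{32}$ over $\sigma$ symbols such that, with $\Theta=n\log\sigma-3B^2+3\beta$:
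\begin{enumerate}
\item if some $\ip{a_i,b_j}$ is positive, some partition has bit cost at most $\Theta$;
\item if all $\ip{a_i,b_j}$ are negative, every partition has real cost at least $\Theta+2/n$.
\end{enumerate}
\end{lemma}

The proof occupies the next three subsections. All hidden constants in it are absolute, and $C$ is chosen large with respect to them. Note that $r\ge16$. We set
\[ L=B^{2r},\quad n=4L,\quad K=B^2,\quad\kappa=\frac{K\ln2}{\sigma},\quad\alpha=\sqrt{\kappa/L},\quad s_i=iB^{14}. \]
Then $n\le4NB^{32}$, $1\le\kappa\le B^2$, $B^{-r}\le\alpha\le B^{1-r}$ and $s_i<B^{2r-16}$.

\subsection{From entropy to geometry}

The \emph{gain} of $z\in\R_{\ge0}^\sigma$ is $\Gamma(z)=\sum_cz_c\log(\sigma z_c/\|z\|_1)$. It is a convex function, with partial derivatives $\log(\sigma z_c/\|z\|_1)$. A block $w$ with counts $z$ has $E(w)=|w|\log\sigma-\Gamma(z)$. So a partition into $m$ blocks has real cost $n\log\sigma+m\beta$ minus its total gain.

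Let $z_c=\ell/\sigma+\omega_c$ with $\sum_c\omega_c=0$ and $\sigma\|\omega\|_\infty\le\ell/2$. Taylor expansion gives
\begin{equation}\label{eq:t1}
\Gamma(z)=\frac{\sigma\|\omega\|^2}{2\ell\ln2}\,\big(1+O(\sigma\|\omega\|_\infty/\ell)\big).
\end{equation}
We arrange the symbols in pairs $c^+,c^-$, one for each coordinate $c$ of $\R^{\sigma/2}$. For a \emph{drift} $x\in\R^{\sigma/2}$, let $[\ell,x]\in\R^\sigma$ have entry $\ell/\sigma\pm x_c$ at $c^\pm$. For these vectors the cubic terms cancel, and
\begin{equation}\label{eq:t2}
\Gamma([\ell,x])=\frac{\sigma}{\ell\ln2}\Big(\|x\|^2+O(\sigma^2\|x\|^4/\ell^2)\Big).
\end{equation}
Thus a block has gain very close to $K$ when $\|x\|^2\approx\kappa\ell$. We will arrange this for all three blocks cut at $L+s_i$ and $3L-s_j$, for all $i$ and $j$ at once.

Reserve $d$ \emph{shared} coordinates and two disjoint \emph{private} groups. Each group has $r-2$ \emph{digit} coordinates, $r-3$ \emph{tuning} coordinates and one \emph{main} coordinate. Any other coordinates stay zero. In the first group, let $e$ be the vector with entries $1,B,\dots,B^{r-3}$ on the digit coordinates, and let $u$ be the unit vector of the main coordinate. Define $e'$ and $u'$ in the same way in the second group. The symbols of the two main coordinates are written $u^\pm$ and $u'^\pm$.

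\begin{lemma}\label{lem:vec}
One can compute integer vectors $x_i$, equal to $B^3a_i$ on the shared coordinates and otherwise supported on the first group, such that
\begin{enumerate}
\item[(a)] $\|x_i\|^2=\kappa(L+s_i)+B^5+O(B^4)$ and $\|2e-x_i\|^2=\kappa(L-s_i)+B^5+O(B^4)$;
\item[(b)] $\|x_i-\alpha Lu\|_\infty=O(B^{r-3})$;
\item[(c)] $\|x_i-x_{i'}\|_\infty=O(B^4+B^{5-r}|s_i-s_{i'}|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a nonnegative integer within $1$ of $\kappa s_i/2$ and write it in base $B$ as $\ip{e,p_i}$. The lower digits lie in $[0,B)$, and the top digit is allowed to be large. It equals $\pi_i=\kappa s_i/(2B^{r-3})+O(1)=O(B^{r-11})$. Put $e+p_i$ on the digit coordinates. Then
\[ \|x_i\|^2-\|2e-x_i\|^2=4\ip{e,p_i}=2\kappa s_i+O(1), \]
so the first equation of (a) implies the second.

Let $R_i$ be an integer within $1$ of
\[ \kappa(L+s_i)+B^5-\|e+p_i\|^2-B^6\|a_i\|^2-\sum_{t=1}^{r-3}B^{2t}. \]
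Expanding, $R_i=\kappa L-A-\pi_i^2+O(B^9)$, where $A=O(B^{2r-6})$ does not depend on $i$. Put $\lfloor\sqrt{R_i}\rfloor$ on the main coordinate. This value is $\alpha L+O(B^{r-6})$, and it changes by $O(1+|\pi_i-\pi_{i'}|)$ between $i$ and $i'$. It leaves a remainder $\rho=R_i-\lfloor\sqrt{R_i}\rfloor^2\le4B^{r+1}$.

For $t=r-3,\dots,1$, put $q_t=\lfloor\sqrt{B^{2t}+\rho}\rfloor$ on the $t$-th tuning coordinate and replace $\rho$ by $B^{2t}+\rho-q_t^2$. Suppose $0\le\rho\le4B^{t+4}$ before this step. Then $B^t\le q_t\le B^t+2B^4$, and the new remainder is at most $2q_t\le2B^t+4B^{(t+4)/2}\le4B^{t+3}$. By induction the last remainder is at most $4B^4$, which proves (a). The bounds obtained for the individual coordinates give (b) and (c).
\end{proof}

We define $y_j$ from $b_j$ in the same way, using the second group.

\subsection{The text}

Let $\mu=2e+2e'$. The \emph{skeleton} $\hat X:[0,4L]\to\R^{\sigma/2}$ starts at $0$ and moves with velocities
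\[ v_1=\alpha u\ \text{ on }[0,L],\qquad v_2=-\tfrac\alpha2(u+u')\ \text{ on }[L,3L],\qquad v_3=\alpha u'\ \text{ on }[3L,4L]. \]
The \emph{polygon} $X$ is the piecewise linear path with vertices
\[ X(0)=0,\quad X(L+s_i)=x_i,\quad X(2L),\quad X(3L-s_j)=\mu-y_j,\quad X(4L)=\mu, \]
where $X(2L)$ is an integer vector within $1$ of $\hat X(2L)$ in every entry. Their difference $Y=X-\hat X$ satisfies
\begin{equation}\label{eq:holder}
\|Y(t)-Y(s)\|_\infty=O(B^{-3}\sqrt{t-s})\qquad(s<t).
\end{equation}
To see this, first let $s$ and $t$ be vertex times. If $t-s\ge L/2$, use that $\|Y\|_\infty=O(B^{r-3})$ at all vertices, by (b). Otherwise both times have the form $L+s_i$, or both have the form $3L-s_j$. Then $B^{14}\le t-s\le B^{2r-16}$, and the bound follows from (c) and $\alpha\le B^{1-r}$. Since $Y$ is linear between vertices, it extends to all $s,t$ at the loss of a factor $3$. Every side of the polygon lasts at least $B^{14}$, so each coordinate of $X$ has speed $O(B^{-10})$.

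Vertex times are multiples of $\sigma$. Hence the increment $z$ of $[t,X(t)]$ along a side is an integer vector, and by the speed bound its entries exceed $2$. The text $T$ is the concatenation of one word per side, having count vector $z$.

For a side in $[0,2L]$ the word is $u^-u^-\,w\,u^+u^+$, where $w$ spreads the remaining counts $z'$ evenly. That is, the $h$-th copy of symbol $c$ gets the key $(h-\frac12)/z'_c$, and $w$ lists the copies by increasing key. Every prefix of $w$ then has counts within $\frac12$ of $\tau z'$ in each entry, for some $\tau\in[0,1]$. For a side in $[2L,4L]$ the word is $u'^+u'^+\,w\,u'^-u'^-$, built in the same way.

At vertex times we have $S(t)=[t,X(t)]$. If $s$ is strictly inside a side in $[0,2L]$, then
\begin{equation}\label{eq:off}
S(s)=z^*+\lambda_-\one_{u^-}-\lambda_+\one_{u^+}+\zeta,\qquad\lambda_-,\lambda_+\ge0,
\end{equation}
where $z^*$ is a convex combination of the values of $S$ at the two ends of the side. Here either $\lambda_-+\lambda_+=2$ and $\|\zeta\|_\infty\le\frac12$, or $\lambda_-+\lambda_+=1$ and $\zeta=0$. The second case arises when $s$ is one symbol away from an end. The analogous formula holds in $[2L,4L]$.

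Write $z^*=[s',X(s')]$. Summing the entries of \eqref{eq:off} gives $|s-s'|=O(\sigma)$. By the speed bound, for all $s$,
\begin{equation}\label{eq:track}
\|S(s)-[s,X(s)]\|_\infty=O(1).
\end{equation}

\subsection{The best partitions of the text}

Let $W(s,t)$ be the total gain of the three blocks cut at $s\le t$, where empty blocks have gain zero. Consider first the \emph{designated} cuts $s=L+s_i$ and $t=3L-s_j$. The three drifts are $x_i$, $(2e-x_i)+(2e'-y_j)$ and $y_j$. The two summands of the middle drift have inner product $B^6\ip{a_i,b_j}$. In all three cases the error term of \eqref{eq:t2} is $O(\sigma^2\kappa^2)=O(B^4)$. By (a), each outer block has gain in $[K,K+O(\sigma B^5/L)]$, and the middle block has gain
\[ K+\frac{\sigma\,\big(2B^6\ip{a_i,b_j}+O(B^5)\big)}{(2L-s_i-s_j)\ln2}. \]
If $\ip{a_i,b_j}\ge1$, all three gains are at least $K$. Since $K$ and $\log\sigma$ are integers, the bit cost is at most $\Theta$. This proves part 1 of Lemma~\ref{lem:red}. If $\ip{a_i,b_j}\le-1$, then
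\begin{equation}\label{eq:no}
W(L+s_i,\,3L-s_j)\le3K-2/n .
\end{equation}

It remains to exclude all other partitions. Define the \emph{skeleton gain} of the block $T[s+1,t]$ as
\[ \hat\Gamma=\frac{\sigma}{\ln2}\cdot\frac{\|\hat X(t)-\hat X(s)\|^2}{t-s}. \]

\begin{lemma}\label{lem:coarse}
The skeleton gains of a partition sum to at most $3K$. If $\lambda\le L$, and one of the times $L$ and $3L$ has no cut at distance less than $\lambda$, they sum to at most $3K-K\lambda/L$. The gain of every block is within $\beta/10$ of its skeleton gain.
\end{lemma}
\begin{proof}
If $\bar v$ is the mean velocity of $\hat X$ on a block, then $\hat\Gamma$ is the integral over the block of $\frac{\sigma}{\ln2}(\|\hat X'\|^2-\|\hat X'-\bar v\|^2)$. The first term integrates to $3K$ over $[0,4L]$. In a block containing $[L-\lambda,L+\lambda]$, the second term removes at least $\frac{\sigma}{\ln2}\cdot\frac\lambda2\|v_1-v_2\|^2=\frac54K\lambda/L$. The same holds at $3L$.

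Now take a block of length $\ell=t-s$ with counts $\ell/\sigma+\omega_c$. By \eqref{eq:track}, $\omega_{c^\pm}=\pm(X(t)-X(s))_c+O(1)$.

If $\ell\le B^{10}$, then $\|\omega\|_\infty=O(1)$. So $0\le\Gamma\le\ell\log(1+O(\sigma/\ell))=O(\sigma)$, while $\hat\Gamma\le K\ell/L\le1$.

If $\ell>B^{10}$, then $\sigma\|\omega\|_\infty/\ell=O(B^{-9})$. By \eqref{eq:holder}, $\omega_{c^\pm}=\pm(\hat X(t)-\hat X(s))_c+O(B^{-3}\sqrt\ell)$. Hence \eqref{eq:t1} and $\hat\Gamma\le3B^2$ give
\[ \Gamma=(1+O(B^{-9}))\Big(\sqrt{\hat\Gamma}+O(\sigma B^{-3})\Big)^2=\hat\Gamma+O(1/B). \]
In both cases the difference is $O(\sigma)$, which is at most $\beta/10$ because $\beta\ge\sigma\log\sigma$.
\end{proof}

\begin{lemma}\label{lem:fine}
If $(s,t)$ maximizes $W$ over $0\le s\le t\le n$, and $W(s,t)>3K-1$, then $s$ and $t$ are designated cuts.
\end{lemma}
\begin{proof}
The skeleton gains sum to more than $3K-\beta\ge3K-K/B$. By Lemma~\ref{lem:coarse}, $|s-L|<L/B$ and $|t-3L|<L/B$. So it suffices to show that $s$ and $t$ are vertex times.

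Suppose that $s$ is not, and let $\Psi(z)=\Gamma(z)+\Gamma(S(t)-z)$. Let $z$ be any point of the segment from $z^*$ to $S(s)$ in \eqref{eq:off}. By \eqref{eq:holder} and \eqref{eq:track}, the vectors $z$ and $S(t)-z$ equal $[s,\hat X(s)]$ and $[t-s,\hat X(t)-\hat X(s)]$ up to $O(B^{r-3})=O(\alpha LB^{-3})$ per entry. The mean velocities of $\hat X$ on $[0,s]$ and $[s,t]$ are $v_1$ and $v_2$, up to $O(\alpha/B)$ in the $\ell_1$ norm. Therefore the gradient of $\Psi$ at $z$ has, at the symbol $c^\pm$, the entry
\[ \frac{\sigma\alpha}{\ln2}\Big(\pm\big(\tfrac32u+\tfrac12u'\big)_c+\gamma_{c^\pm}\Big),\qquad\text{where }\|\gamma\|_1=O(1/B). \]
In units of $\sigma\alpha/\ln2$, its inner product with $S(s)-z^*$ is at most
\[ -\tfrac32(\lambda_-+\lambda_+)+4\|\zeta\|_\infty+O(1/B)\le-1+O(1/B)<0. \]
Thus $\Psi(S(s))<\Psi(z^*)$. Since $\Psi$ is convex, one end $s'\le2L$ of the side has $\Psi(S(s'))\ge\Psi(z^*)$. Then $W(s',t)>W(s,t)$, a contradiction.

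The argument for $t$ is the same, applied to $\Gamma(z-S(s))+\Gamma(S(n)-z)$. The gradient is now governed by $(v_2-v_3)/\alpha=-\frac12u-\frac32u'$, and the symbols $u'^+,u'^-$ take the roles of $u^-,u^+$.
\end{proof}

We can now prove part 2 of Lemma~\ref{lem:red}. By Lemma~\ref{lem:coarse}, a partition into $m\ge4$ blocks has real cost at least $n\log\sigma-3K+0.9m\beta\ge\Theta+0.6\beta$. A partition into at most two blocks has no cut inside $(0,2L)$ or no cut inside $(2L,4L)$. Its gain is then at most $2K+\beta/5$, so its real cost is at least $\Theta+K-3\beta$. For three blocks, Lemma~\ref{lem:fine} and \eqref{eq:no} give $W\le3K-2/n$. This completes the proof of Lemma~\ref{lem:red}.

\subsection{Consequences}

The real cost of a given partition can be evaluated within $1/(3n)$ in $\Ot(n\sigma)$ time. So the two cases of Lemma~\ref{lem:red} can be told apart from an optimal partition. They can also be told apart from a partition whose real cost is within $1/n$ of the minimum.

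To obtain a fixed alphabet we need short vectors with small entries. The next lemma is essentially due to Saha, Xu and Ye \cite{SXY}, and Appendix~A derives this form from their work.

\begin{lemma}\label{lem:sxy}
For all $c,\eta>0$ there is $d$ such that OV on $N$ vectors of dimension $c\log N$ reduces, in $\Ot(N^{1+\eta})$ time, to at most $N^\eta$ pairs of lists of $N$ vectors in $\Z^d$. Their entries lie in $[-N^\eta,N^\eta]$ and their inner products are odd. An orthogonal pair exists if and only if one of these inner products is positive.
\end{lemma}

Given $0<\delta<1$, take the constant $c$ that OVH provides for $\delta/2$, and let $\eta=\delta/200$. Apply Lemma~\ref{lem:red} to each pair of lists, with $B$ the power of two in $[N^\eta,2N^\eta)$. Then $r\le1/(2\eta)+16$, so $\sigma$ can be taken constant, and both standard headers are allowed for large $N$. An $O(n^{2-\delta})$-time partitioning algorithm would solve OV in time $O(N^{\eta+(1+32\eta)(2-\delta)})=O(N^{2-\delta/2})$.

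Moreover, the optimal bit cost is an integer not exceeding $n\log\sigma+\beta$. So a $(1+\eps)$-approximation is exact for some $\eps=\Omega(1/n)$. We conclude:

\begin{theorem}\label{th:hard}
Assume OVH. Let $k=0$, and use either standard header. For every $\delta>0$ there is a constant $\sigma$ such that, on texts over $\sigma$ symbols, no algorithm computes any of the following:
\begin{enumerate}
\item an optimal partition, in $O(n^{2-\delta})$ time;
\item a partition within $1/n$ of the minimum real cost, in $O(n^{2-\delta})$ time;
\item a $(1+\eps)$-approximation for the bit cost, in $n^{1+o(1)}(1/\eps)^{1-\delta}$ time, where $\eps$ is part of the input.
\end{enumerate}
\end{theorem}

When the alphabet may grow, Lemma~\ref{lem:red} applies directly to Max-IP, and the reduction can also be reversed. The proof is in Appendix~B.

\begin{theorem}\label{th:equiv}
The following statements are equivalent.
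\begin{enumerate}
\item For some $\delta>0$, given $T$, $k$ and $\beta$, a partition within $1/n$ of the minimum real cost can be computed in $n^{2-\delta}\sigma^{O(k+1)}$ time.
\item For some $\delta>0$, Max-IP can be solved in $N^{2-\delta}d^{O(1)}$ time.
\end{enumerate}
The equivalence remains true if the first statement is restricted to $k=0$.
\end{theorem}

\section{On Huffman compressors}\label{sec:huff}

Entropy only estimates the output of a compressor. Here $k=0$ and a block $w$ costs $\Huff(w)+\beta$. The term $\Huff(w)$ is the minimum of $\sum_cz_c\ell_c$ over integers $\ell_c\ge0$ with $\sum_c2^{-\ell_c}\le1$, where $c$ ranges over the symbols of $w$. There are $2^{\Theta(\sigma\log\sigma)}$ possible vectors of Huffman lengths, but few of them matter in any one box.

All blocks of a box contain the same symbols. Number these symbols $1,2,\dots$ by nonincreasing count in the core, so that $z_{c+1}\le2z_c$ throughout the box. In an optimal code tree, a deeper node never weighs more than a shallower one, since otherwise we could exchange them. We claim that $\ell_c\le\ell_{c+1}+2$. If not, the grandparent of leaf $c$ is deeper than leaf $c+1$. It contains $c$, the sibling of $c$, and the sibling of the parent of $c$, which weighs at least $z_c$. So it weighs more than $2z_c\ge z_{c+1}$, a contradiction.

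Hence $\ell_c+2c$ is a nondecreasing sequence of integers in $[0,3\sigma]$. There are at most $\binom{4\sigma}{\sigma}\le16^\sigma$ such sequences. We list those that give valid lengths and apply Fact~\ref{fact:linear} to each. Together with Lemma~\ref{lem:box}, this proves the first half of the next theorem. The second half is proved in Appendix~C.

\begin{theorem}\label{th:huff}
An optimal partition for the cost $\Huff(w)+\beta$ can be computed deterministically in $2^{O(\sigma)}n\log^2n$ time. Under OVH, for either standard header and every $\delta>0$, there is $c$ such that $O(n^{2-\delta})$ time is impossible for $\sigma\le c\log n$.
\end{theorem}

\section{Conclusion}

Exact optimal partitioning for entropy costs is truly subquadratic on every fixed alphabet. Under OVH no single exponent below $2$ serves all alphabets, while for Huffman coding the transition to quadratic time occurs at $\sigma=\Theta(\log n)$.

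We have not determined the best exponent for any given $\sigma$. The algorithm of Theorem~\ref{th:exact} also has very large polylogarithmic factors, and a practical replacement would be welcome. The exact complexity for BWT-based and Lempel--Ziv compressors is not addressed here.

\begin{thebibliography}{99}\small
\bibitem{ALW} A. Abboud, K. Lewi, R. Williams. Losing weight by gaining edges. \emph{ESA}, 2014.
\bibitem{BW} A. Baker, G. W\"ustholz. Logarithmic forms and group varieties. \emph{J. Reine Angew. Math.} 442, 1993.
\bibitem{BCCFM} A. Buchsbaum, D. Caldwell, K. Church, G. Fowler, S. Muthukrishnan. Engineering the compression of massive tables: an experimental approach. \emph{SODA}, 2000.
\bibitem{BFG} A. Buchsbaum, G. Fowler, R. Giancarlo. Improving table compression with combinatorial optimization. \emph{J. ACM} 50, 2003.
\bibitem{Chen} L. Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. \emph{Theory of Computing} 16, 2020.
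\bibitem{Chukhin} N. Chukhin. Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors. arXiv:2611.06231, 2026.
\bibitem{EKS} A. Esmailpour, S. Krishnan, S. Sintos. Range (R\'enyi) entropy queries and partitioning. arXiv:2312.15959.
\bibitem{FGMS} P. Ferragina, R. Giancarlo, G. Manzini, M. Sciortino. Boosting textual compression in optimal linear time. \emph{J. ACM} 52, 2005.
\bibitem{FNV} P. Ferragina, I. Nitto, R. Venturini. On optimally partitioning a text to improve its compression. arXiv:0906.4692, 2009.
\bibitem{Jackson} B. Jackson, J. Scargle, et al. An algorithm for optimal partitioning of data on an interval. \emph{IEEE Signal Process. Lett.} 12, 2005.
\bibitem{KLM} D. Kane, S. Lovett, S. Moran. Near-optimal linear decision trees for $k$-SUM and related problems. \emph{J. ACM} 66, 2019.
\bibitem{KLMZ} D. Kane, S. Lovett, S. Moran, J. Zhang. Active classification with comparison queries. \emph{FOCS}, 2017.
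\bibitem{KPS} M. K\"unnemann, R. Paturi, S. Schneider. On the fine-grained complexity of one-dimensional dynamic programming. \emph{ICALP}, 2017.
\bibitem{MHRF} R. Maidstone, T. Hocking, G. Rigaill, P. Fearnhead. On optimal multiple changepoint algorithms for large data. \emph{Stat. Comput.} 27, 2017.
\bibitem{Mitz} M. Mitzenmacher. On the hardness of finding optimal multiple preset dictionaries. \emph{IEEE Trans. Inf. Theory} 50, 2004.
\bibitem{OV} G. Ottaviano, R. Venturini. Partitioned Elias--Fano indexes. \emph{SIGIR}, 2014.
\bibitem{PV} G. Pibiri, R. Venturini. On optimally partitioning variable-byte codes. \emph{IEEE Trans. Knowl. Data Eng.} 32, 2020.
\bibitem{PR} R. Pollack, M.-F. Roy. On the number of cells defined by a set of polynomials. \emph{C. R. Acad. Sci. Paris} 316, 1993.
\bibitem{Riss} J. Rissanen. Fisher information and stochastic complexity. \emph{IEEE Trans. Inf. Theory} 42, 1996.
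\bibitem{SXY} B. Saha, Y. Xu, C. Ye. Furthest pair requires quadratic time in superconstant dimension under SETH. arXiv:2606.25887, 2026.
\bibitem{Tatti} N. Tatti. Fast sequence segmentation using log-linear models. \emph{Data Min. Knowl. Discov.} 27, 2013.
\bibitem{VW13} V. Vassilevska Williams, R. Williams. Finding, minimizing, and counting weighted subgraphs. \emph{SIAM J. Comput.} 42, 2013.
\bibitem{VW18} V. Vassilevska Williams, R. Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM} 65, 2018.
\bibitem{Warren} H. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. AMS} 133, 1968.
\bibitem{Wil} R. Williams. On the difference between closest, furthest, and orthogonal pairs. \emph{SODA}, 2018.
\bibitem{Yao} A. Yao. On constructing minimum spanning trees in $k$-dimensional spaces and related problems. \emph{SIAM J. Comput.} 11, 1982.
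\end{thebibliography}

\section*{Appendix A\\ Proof of Lemma \ref{lem:sxy}}

We use the following unconditional statement, which is Lemma 3.1 of \cite{SXY}.

\begin{fact}\label{fact:sxy}
There are constants $K_0,\Lambda_0,w_0$ with the following property. Let $b\ge1$, $\Lambda\ge\Lambda_0$ and $M=\lceil\Lambda^{K_0b\sqrt\Lambda}\rceil$. Then there are maps $f,g:\{0,1\}^b\to\{0,\dots,M-1\}^{w_0}$ and a set $V\subseteq\{0,\dots,M\}$ such that, for all $x,y\in(\{0,1\}^b)^\Lambda$, the sum $\sum_{t=1}^\Lambda\ip{f(x_t),g(y_t)}$ is at most $M$, and it lies in $V$ if and only if $\ip{x,y}=0$.
\end{fact}

We make it algorithmic by Chinese remaindering and squaring, following \cite{Wil,Chen}. Let $m=c\log N$, with $N$ large, and put $b=\lceil\frac12\log m\rceil$ and $\gamma=\eta/(10c)$. Choose the constant $\Lambda$ so large that $M\ge m^2$ and $2M\le2^{\gamma b\Lambda}$.

There are $2^{O(\sqrt m\log m)}=N^{o(1)}$ pairs of maps $f,g$. Each pair can be checked in $m^{O(1)}$ time, taking for $V$ the set of sums given by orthogonal pairs. So exhaustive search finds maps as in Fact~\ref{fact:sxy}.

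Pad each input vector with zeros and cut it into $h=\lceil m/(b\Lambda)\rceil$ pieces of length $b\Lambda$. Map each piece into $\Z^{w_0\Lambda}$, using $f$ for the first list and $g$ for the second. Since $M\ge m^2$, the interval $(M,2M]$ contains $h$ primes, and we assign one to each piece. Their product is $P\le2^{2\gamma m}=N^{\eta/5}$. Combine the images of the pieces entrywise by the Chinese remainder theorem. This gives vectors $\tilde x,\tilde y$ with entries in $[0,P)$.

The residue of $\ip{\tilde x,\tilde y}$ modulo each prime is the sum in Fact~\ref{fact:sxy} for the corresponding piece. Hence $\ip{x,y}=0$ if and only if $\ip{\tilde x,\tilde y}$ is an integer $v\in[0,w_0\Lambda P^2]$ all of whose residues lie in $V$. For each such $v$, expanding $1-2(\ip{\tilde x,\tilde y}-v)^2$ expresses it as an inner product in constant dimension, with entries $O(P^4)\le N^\eta$. This number is odd, and it is positive exactly when $\ip{\tilde x,\tilde y}=v$. \qed

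\section*{Appendix B\\ Proof of Theorem \ref{th:equiv}}

Assume statement 1 for $k=0$. For each threshold $\theta\in\{1,\dots,d\}$, replace the Max-IP vectors $a,b$ by $(2a,1-2\theta)$ and $(b,1)$. The new inner product is odd, and it is positive exactly when $\ip{a,b}\ge\theta$. Apply Lemma~\ref{lem:red} with $\sigma=O(d+1/\eta)$, $\beta=\sigma\log\sigma$, and $B$ the least power of two that is at least $\max(N^\eta,\sigma^2)$. This solves Max-IP in $N^{(1+32\eta)(2-\delta)}d^{O(1)}$ time, and a small constant $\eta$ gives statement 2.

Now assume statement 2. It extends to entries in $[-W,W]$ at the cost of a factor $W^{O(1)}$. To see this, replace each coordinate by $2W+1$ fields of $2W^2$ bits, indexed by $[-W,W]$. An entry $a$ of the first list fills field $a$ with ones. An entry $b$ of the second list puts $a'b+W^2$ ones in each field $a'$. The resulting inner product is $ab+W^2$.

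It suffices to find a shortest path for edge costs that are within $1/(2n^2)$ of the real costs. In each box we use \eqref{eq:series} with $\Delta=O(\log n)$. The quantity $\xi/(2M)$ is the sum of a function of $i$ and a function of $j$, both with values in $[0,1]$. Expanding in powers of the first, we write the cost as a sum of $O(D\log n)$ products of a function of $i$ and a function of $j$. All factors are bounded by $n^{O(1)}$, so we may round them to $O(\log n)$ bits. Add $F(i)$, rescale to integers and expand the factors in binary. Solving the box then means minimizing, for every $j$,
\[ \varphi(i,j)=\sum_{q=1}^d\omega_q\,a_{iq}b_{jq}, \]
where $a_{iq},b_{jq}\in\{0,1\}$, $d=O(D\log^3n)$, and the $\omega_q$ are integers bounded by $n^{O(1)}$. We do so in three steps, adapted from \cite{VW13}, \cite{VW18} and \cite{ALW} respectively.

\emph{From minima to equations.} Let $\varphi_t$ use the weights $\lfloor\omega_q/2^t\rfloor$. Then $0\le\varphi_t-2\varphi_{t+1}\le d$, and $-d\le\varphi_t\le0$ for some $t=O(\log n)$. Given $\min_i\varphi_{t+1}(i,j)$, there are thus only $d+1$ possibilities for $\min_i\varphi_t(i,j)$. So it suffices to perform $O(d\log n)$ tasks of the following kind: given targets $\tau_j$, find for each $j$ an $i$ with $\varphi_t(i,j)=\tau_j$, if there is one.

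\emph{From finding to detecting.} Split $I$ and $J$ into groups of size at most $\lceil\sqrt n\rceil$. For each pair of groups, and as long as it contains a solution, locate one by halving and delete its $j$. A task needs $\Ot(|I|+|J|)$ detections, each on lists of size at most $\lceil\sqrt n\rceil$.

\emph{From detecting to Max-IP.} Write the weights and the targets with $h=O(1/\eta)$ signed digits in base $Z=\lceil n^\eta\rceil$. Then $\varphi_t(i,j)-\tau_j=\sum_{l<h}Z^lV_l(i,j)$, where $V_l$ is an inner product in dimension $d+1$ and $|V_l|\le(d+1)Z$. This sum vanishes if and only if there are integer carries $c_0,\dots,c_h$, with $c_0=c_h=0$, such that $V_l+c_l-Zc_{l+1}=0$ for all $l<h$. Such carries satisfy $|c_l|\le2(d+1)$. For each of the $d^{O(h)}$ choices of carries,
\[ -\sum_{l<h}(V_l+c_l-Zc_{l+1})^2 \]
is an inner product in dimension $O(d^2)$ with entries $(dZ)^{O(1)}$. We test whether its maximum is zero.

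A detection takes $n^{1-\delta/2+O(\eta)}d^{O(1/\eta)}$ time, including $O(\log n)$ repetitions to make errors unlikely. By Lemma~\ref{lem:box} the total time is $n^{2-\delta/2+O(\eta)}D^{O(1/\eta)}$. A small constant $\eta$ gives statement 1. \qed

\section*{Appendix C\\ The lower bound of Theorem \ref{th:huff}}

OV in dimension $d$ reduces to Max-IP in dimension $2d$, because $\ip{(a,\one-a),(\one-b,\one)}=d-\ip{a,b}$. So it suffices to compute $\max|A_i\cap B_j|$ for sets $A_1,\dots,A_N,B_1,\dots,B_N\subseteq\{1,\dots,f\}$, where $f=\Theta(\log N)$ is a power of two. We add the elements $f+1,\dots,2f$ to every $A_i$, which changes no intersection.

The alphabet has $\sigma=12f$ symbols, in three classes: $R=\{1,\dots,6f\}$, and $U$ and $V$ with $3f$ symbols each. A set of symbols also denotes a word that lists it. Let $Z$ be the word $R$ followed by the symbols of $U$ and $V$ in alternation, starting with $U$. Define
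\[ P_i=(R\setminus A_i)\,UV\,A_i,\qquad Q_j=B_j\,VU\,(R\setminus B_j), \]
\[ T=(Z^3RUU)^N\;P_1\cdots P_N\;(Z^3RVV)^N\;Q_1\cdots Q_N\;(Z^3RUU)^N. \]
Then $n=14\sigma N$. For large $N$, both standard headers satisfy $\sigma\log\sigma\le\beta\le N$.

Let $n_U,n_V,n_R$ count the symbols of each class in a string. The \emph{height} $\Ht(t)$ is $n_U-n_V$ for the prefix $T[1,t]$. Put $H=6fN$. The height stays in $[-3f,H+3f]$. It is within $O(\sigma)$ of a function that moves monotonically from $0$ to $H$, back to $0$, and again to $H$.

Let $m=4f$, and define the gain of a block as
\[ G(w)=(\log m+2)|w|-\tfrac12(n_U+n_V)-\tfrac16n_R-\Huff(w). \]
All terms but the last are additive over blocks. So an optimal partition maximizes its total gain minus $\beta$ per block.

\emph{The gain of one block.} Let $\Delta=n_U-n_V$, and let $\bar u,\bar v,\rho$ be the average counts of the three classes in the block. Every count is within $O(1)$ of its class average. Moreover $\bar u+\bar v=2\rho+O(1)$ and $|\bar u-\bar v|\le\rho/2+O(1)$.

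If $\rho$ is below a suitable constant, all counts are $O(1)$. Then $\Huff(w)\ge E(w)$ gives $G(w)\le|w|\log(O(\sigma)/|w|)=O(\sigma)$.

Otherwise the largest count is less than twice the smallest. By the exchange argument of Section~\ref{sec:huff}, optimal codeword lengths then differ by at most one. Since $\sigma=3m$, the $m$ most frequent symbols get length $\log m+1$ and the others get $\log m+2$. Writing $\Top_m$ for the sum of the $m$ largest entries of a vector,
\[ G(w)=\Top_m(z)-\tfrac12(n_U+n_V)-\tfrac16n_R=\tfrac12|\Delta|+O(\sigma). \]
Suppose further that $|\Delta|$ exceeds a suitable constant times $\sigma$. Then all counts in one of $U,V$ exceed those in $R$, and these exceed all counts in the other. In this case we have exactly
\begin{equation}\label{eq:huff}
G(w)=\tfrac12|\Delta|+\Top_f(z|_R)-\tfrac16n_R .
\end{equation}

\emph{Three blocks with large height changes.} Consider cuts $s<t$ for which the three values of $\Delta$ are $H$, $-H$ and $H$, up to $O(\sigma)$. On $R$, the counts of the two prefixes are constant vectors plus the indicators of some sets $X$ and $Y$. By \eqref{eq:huff} the total gain is $H/2+\Ht(s)-\Ht(t)+\chi$, where
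\[ \chi=\Top_f(\one_X)+\Top_f(\one_Y-\one_X)+\Top_f(-\one_Y)\le2f. \]

Suppose that $s$ lies in the factor $UV$ of some $P_i$, and $t$ in the factor $VU$ of some $Q_j$. Then $X=R\setminus A_i$ and $Y=B_j$. The vector $\one_Y-\one_X$ equals $1$ exactly on $A_i\cap B_j$, and equals $0$ on the $f$ added elements. So $\chi=f+|A_i\cap B_j|$. The best such cuts are at the middles of the two factors, with heights $H+3f$ and $-3f$. Their total gain is
\begin{equation}\label{eq:best}
3H/2+7f+|A_i\cap B_j| .
\end{equation}
For any other $s,t$ of this kind we have $\Ht(s)\le H+1$ or $\Ht(t)\ge0$. The total gain is then at most $3H/2+5f+1$, which is smaller.

\emph{Other partitions.} A partition into $q$ blocks has total gain at most $3H/2+O(q\sigma)$. As $\beta\ge\sigma\log\sigma$, it is worse than \eqref{eq:best} when $q\ge4$. When $q\le2$ the gain is at most $H/2+O(\sigma)$, which is also worse because $H\ge6\beta$. So an optimal partition has three blocks, and they satisfy $\sum|\Delta|\ge3H-O(\sigma)$. Since the height stays in $[-3f,H+3f]$, this partition is of the kind considered above.

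The optimal total gain is therefore the maximum of \eqref{eq:best} over $i$ and $j$, and it reveals $\max|A_i\cap B_j|$. Since $n=O(N\log N)$ and $\sigma=O(\log n)$, the lower bound follows. \qed

\end{document}
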